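# Generation of Coherent Modes by Three Weak Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alternating field can transfer a trapped Bose condensate from its ground state to an excited coherent mode. For one monochromatic field, this requires an amplitude above a critical value set by the atomic interactions. Below that value the mode populations are locked. We study how the critical amplitude of the two-mode equations depends on the number of monochromatic fields. For two fields it remains positive, uniformly in their frequencies. For three fields it is zero: three fields of fixed frequencies and arbitrarily small constant amplitudes can transfer exactly all atoms to the excited mode. For weak interactions, the transfer also takes place, up to a small error, in the full equation for the condensate wave function.

## 1. Introduction

*Mode locking* is the confinement of the populations of coupled nonlinear modes to a part of their available range. It is a basic difference between the optics of two-level atoms and the atom optics of Bose condensates. A two-level atom is inverted by a resonant field of any strength. In a condensate, the transition frequency depends on the populations, so a weak field drives the system out of resonance.

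The resonant generation of nonlinear coherent modes was proposed in [1] and developed in [2,3]. Yukalov and Yukalova [4] describe its optical analogies, including the critical line between the locked and unlocked regimes. At zero detuning, the field amplitude has to exceed half of the interaction amplitude. The same threshold is known as the self-trapping transition of dimers and Josephson junctions [5,6].

Locking can be avoided by sweeping the frequency [7,8] or by shaping the field [9,10]. For several nonlinear Schrödinger equations there are now controllability theorems, in which the fields have unrestricted size and time dependence [11,12]. Periodic driving of self-trapped states has also been studied [13,14]. For a fixed number of weak monochromatic fields, however, one expects locking to persist. The primary resonances do not overlap [15], and for Diophantine frequencies the Kolmogorov–Arnold–Moser theory provides invariant barriers below a frequency-dependent threshold [16,17].

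Here we show that, when the frequencies can be chosen, a threshold exists for one or two fields but not for three. Two of the three fields produce a slow beat, which moves the high-order resonances of the third field across all values of the populations.

Transport by modulated resonances is known at the physical level as modulational diffusion [18], a relative of Arnold diffusion [19]. Our proof uses the variational mechanism of Mather [20], in the form given to it by Bernard [21]. To our knowledge, the new results are the vanishing of the critical amplitude, the exactness of the transfer, and the minimality of the number three. The fields have an explicit form, and no genericity assumption is made.

## 2. Two-mode equations

Let $M$ fields couple the ground mode $\varphi_1$ to an excited mode $\varphi_2$. With $\hbar=1$, the mode amplitudes obey the equations [3,4]

$$
i\dot c_1=\alpha_{12}|c_2|^2c_1+\tfrac12\beta(t)c_2,\qquad
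i\dot c_2=\alpha_{21}|c_1|^2c_2+\tfrac12\beta^*(t)c_1, \tag{1}
$$

where

$$
\beta(t)=\sum_{j=1}^M\beta_je^{i\Delta_jt},\qquad
\alpha_{jk}=N\Phi_0\int|\varphi_j|^2\left(2|\varphi_k|^2-|\varphi_j|^2\right)d\mathbf r . \tag{2}
$$

Here $N$ is the number of atoms and $\Phi_0$ is the interaction strength. The complex amplitudes $\beta_j$ and the detunings $\Delta_j$ are constant. The populations $n_j=|c_j|^2$ add up to one, and initially $n_2=0$. Changing the initial time is equivalent to changing the phases of the $\beta_j$.

The transfer is *complete* if $n_2=1$ at some later time. We define the *critical amplitude*

$$
b_M=\inf\Big\{\sum_{j=1}^M|\beta_j|\;:\;\text{the transfer is complete}\Big\}, \tag{3}
$$

where the infimum is over all amplitudes, phases, and detunings.

The nonlinearity is measured by $\alpha=(\alpha_{12}+\alpha_{21})/2$, which is assumed to be nonzero. Complex conjugation of Eqs. (1) changes the sign of $\alpha$ and preserves $|\beta_j|$. We may therefore take $\alpha>0$. In the derivations we choose the time unit so that $\alpha=1$.

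Introduce the quantities

$$
z=n_2-n_1,\quad w=2c_1^*c_2e^{i\Delta_1t},\quad
f=-\beta^*e^{i\Delta_1t},\quad D=\Delta_1+\tfrac12(\alpha_{12}-\alpha_{21}).
$$

Then $|w|^2+z^2=1$, and Eqs. (1) give

$$
\dot w=i(z+D)w-ifz,\qquad \dot z=\operatorname{Im}(f^*w). \tag{4}
$$

With $w=\sqrt{1-z^2}\,e^{i\theta}$, these are the Hamilton equations $\dot\theta=H_z$, $\dot z=-H_\theta$ for

$$
H=G(z)+\operatorname{Re}(f^*w),\qquad G(z)=\tfrac12z^2+Dz. \tag{5}
$$

The ground mode is the pole $P_-$, where $z=-1$. The excited mode is the pole $P_+$, where $z=1$.

## 3. Mode locking

### 3.1. One field

For one field we may take $f=B>0$, and $H$ is conserved. The two poles have the same energy only if $D=0$. In that case the orbit through $P_-$ satisfies

$$
\dot z^2=(1-z^2)\left[B^2-\tfrac14(1-z^2)\right].
$$

It reaches $P_+$ exactly when $B>1/2$. Thus $b_1=|\alpha|/2$, which is the known threshold [4,5].

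### 3.2. Two fields

**Theorem 1.** *For each $\eta\in(0,1/2)$ there is $b(\eta)>0$ such that, if $M=2$ and $|\beta_1|+|\beta_2|<b(\eta)|\alpha|$, then $n_2<\eta$ at all times, for all detunings and phases.*

We use Moser's small twist theorem [16] in the following form [22]. Consider a smooth embedding of the annulus $\phi\in\mathbb R/2\pi\mathbb Z$, $|r|\le1$, into the cylinder,

$$
\phi_1=\phi+\phi_0+\gamma\,[r+F_1(\phi,r)],\qquad r_1=r+\gamma F_2(\phi,r), \tag{6}
$$

with $0<\gamma<1$. Suppose that every closed curve encircling the annulus meets its image. If the $C^5$ norms of $F_1,F_2$ are below a constant independent of $\phi_0$ and $\gamma$, then there is an invariant curve encircling the annulus.

*Proof of Theorem 1.* After a constant rotation of $w$, we have $f=B_1+B_2e^{i\phi}$, with $B_j\ge0$ and $\phi=\delta t+\mathrm{const}$. Put $b=B_1+B_2$. The fields are resonant at $z=-D$ and at $z=\delta-D$.

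One of the three equal parts of $[-1+\eta,-1+2\eta]$ has neither resonance in its interior. Let $Z$ be the middle third of that part, and let $z_c$ be its center. Number the fields so that the first resonance is the farther one from $z_c$. Then $\omega=|z_c+D|$ satisfies

$$
\omega\ge\eta/6,\qquad|\delta|\le2\omega,\qquad
\tfrac23\omega\le|z+D|\le\tfrac43\omega\quad(z\in Z).
$$

The estimates below hold together with any fixed number of derivatives, and their constants depend only on $\eta$.

For $z\in Z$, define $\zeta=z+O(b/\omega)$ by $G(\zeta)=H$. If $\delta=0$, then $\zeta$ is conserved, and $Z$ cannot be crossed for small $b$. If $\delta\ne0$, put $\gamma=\eta|\delta|/(13\omega^2)<1$. Since

$$
\dot\theta=\zeta+D+O(b),\qquad
\dot\zeta=\frac{\delta B_2\sqrt{1-z^2}\,\sin(\theta-\phi)}{\zeta+D},
$$

we can take $\theta$ as the independent variable:

$$
\frac{d\phi}{d\theta}=\frac{\delta}{\zeta+D}+O(\gamma b),\qquad
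\frac{d\zeta}{d\theta}=O(\gamma b).
$$

Define $\phi_0=2\pi\delta/(z_c+D)$, and define $r$ by $2\pi\delta/(\zeta+D)=\phi_0+\gamma r$. The change from $\zeta$ to $r$ and its inverse have uniformly bounded derivatives. The interval $|r|\le1$ lies within the middle half of $Z$. Hence the map over one turn of $\theta$ has the form (6), with $F_1,F_2=O(b)$.

With $\theta$ as time, the system is Hamiltonian in the conjugate variables $t$ and $H$, and its Hamiltonian is periodic in $t$. The map is therefore exact symplectic and has the intersection property.

For small $b$ there is thus an invariant curve. It sweeps out an invariant torus in the variables $(z,\theta,\phi)$, which separates the two ends of $Z$. Consequently $z<-1+2\eta$ at all times. ∎

## 4. Dressed modes

To treat three fields, we need two properties of the motion in one weak off-resonant field. Fix $D>1$, and let $f=\rho>0$ be small and constant. In this case we write $W$ for $w$, so that the Hamiltonian is

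$$
h=G(z)+\rho\operatorname{Re}W .
$$

For $\rho=0$, its only critical points are a nondegenerate minimum and maximum at the poles. For small $\rho>0$ these move off the poles, along the great circle $\operatorname{Im}W=0$. All other level sets $h=E$ are closed orbits.

Define the action $I\in(-1,1)$ by requiring that the region $h\le E$ have area $2\pi(1+I)$. Write $E=K(I,\rho)$. The frequency is $\Omega=K_I$, and the period is $\tau=2\pi/\Omega$.

We measure the conjugate angle $\vartheta$ from one of the two arcs of the circle $\operatorname{Im}W=0$ joining the critical points. Then the reflection $W\to W^*$ becomes $\vartheta\to-\vartheta$, and each pole has angle $0$ or $\pi$.

### 4.1. Frequency shift

Since $\dot z=\rho\operatorname{Im}W$, we have

$$
\dot z^2=Q(z)\equiv\rho^2(1-z^2)-[G(z)-E]^2 . \tag{7}
$$

Let $z_0(E)$ be the root of $G=E$ near $[-1,1]$, and fix $r_0\in(1,D)$. By Rouché's theorem, for small $\rho$ the polynomial $Q$ has exactly two zeros in $|z|<r_0$. They are the two distinct turning points of the orbit. The other two zeros are not real, because $Q<0$ for real $|z|>1$. Hence all four zeros are simple.

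The period integral can be written as

$$
\frac{\partial I}{\partial E}=\frac{\tau}{2\pi}
=\frac1{2\pi i}\oint_{|z|=r_0}\frac{dz}{\sqrt{[G(z)-E]^2-\rho^2(1-z^2)}},
$$

with the branch of the root close to $G-E$. This is analytic in $(E,\rho^2)$ near $[G(-1),G(1)]\times\{0\}$. Expanding the root and taking residues gives

$$
I=z_0+\frac{\rho^2}{4}\,\frac{d}{dE}\Gamma(z_0)+O(\rho^4),\qquad
\Gamma(z)=\frac{1-z^2}{z+D}.
$$

The integration constant is fixed by the condition $I=-1$ at the minimal energy $G(-1)-\rho^2/[2(D-1)]+O(\rho^4)$.

Inversion yields $K=G(I)-\frac14\rho^2\Gamma'(I)+O(\rho^4)$, so that

$$
\Omega(I,\rho)=I+D+\frac{(D^2-1)\rho^2}{2(I+D)^3}+O(\rho^4). \tag{8}
$$

By analyticity, this expansion can be differentiated, uniformly on $-1\le I\le1$. Thus there is $\rho_0(D)>0$ such that, for $0<\rho\le\rho_0$, the above description holds and

$$
\tfrac34\le K_{II}\le\tfrac54,\qquad \frac{\partial\Omega}{\partial\rho}>0\qquad(-1\le I\le1). \tag{9}
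$$

### 4.2. Higher harmonics

Expand $W=\sum_mW_m(I,\rho)e^{im\vartheta}$. We claim that no positive harmonic is missing on any orbit:

$$
W_m(I,\rho)\ne0\qquad(m\ge1,\ \ |I|<1,\ \ 0<\rho\le\rho_0). \tag{10}
$$

Since $Q$ has simple zeros, $z(t)$ is an elliptic function with two simple poles per period cell. The leading term $-z^4/4$ of $Q$ shows that their residues are $2i$ and $-2i$. The functions

$$
W=\frac{E-G(z)+i\dot z}{\rho},\qquad \widetilde W=\frac{E-G(z)-i\dot z}{\rho}
$$

are also elliptic, and $W\widetilde W=1-z^2$ by Eq. (7).

At the pole $t_p$ with residue $2i$, we find $W\simeq4/[\rho(t-t_p)^2]$. At the other pole, $\widetilde W$ has a double pole, so $W=(1-z^2)/\widetilde W$ is regular. Thus $W$ has only one pole per cell, and its residue must vanish.

Choose a cell with one side of length $\tau$ on the real axis and with second period $\tau'$, where $\operatorname{Im}\tau'>0$. Integrating $We^{-im\Omega t}$ around it, with $\vartheta=\Omega t$, gives

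$$
\left(1-e^{-im\Omega\tau'}\right)\tau\,W_m=\frac{8\pi m\Omega}{\rho}\,e^{-im\Omega t_p}.
$$

The right-hand side is nonzero, which proves (10).

## 5. Three-field mode generation

Consider the three fields

$$
f(t)=B+B'e^{i\varepsilon t}+ae^{i\delta t}. \tag{11}
$$

In the original units, their amplitudes are $-\alpha B$, $-\alpha B'$, $-\alpha a$. Their detunings are $\Delta_1$, $\Delta_1-\alpha\varepsilon$, $\Delta_1-\alpha\delta$.

**Theorem 2.** *Let $D>1$, $0<B'<B$, and $B+B'\le\rho_0(D)$. For every sufficiently large $\delta$, there are $\kappa>0$ and $C$ with the following property. Suppose that*

$$
0<a\le\kappa,\qquad 0<\varepsilon\le\kappa a,\qquad \delta/\varepsilon\in\mathbb N. \tag{12}
$$

*Then Eqs. (4), with the fields (11), have a solution with*

$$
n_2(t_0)=0,\qquad n_2(t_0+T)=1,\qquad |t_0|\le C,\qquad 0<T\le\frac{C}{\varepsilon\sqrt a}. \tag{13}
$$

All three amplitudes can be arbitrarily small, so the theorem gives $b_3=0$. The rest of this section is its proof. Constants may depend on $D,B,B',\delta$, but not on $a$ or $\varepsilon$. The number $\kappa\le1$ is decreased finitely many times.

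### 5.1. Moving resonances

Write $B+B'e^{is}=\rho(s)e^{i\chi(s)}$, with $\chi(0)=0$. Both $\rho$ and $\chi$ are smooth and periodic, and $\rho$ varies between $\rho_\pm=B\pm B'$.

By (9), for all sufficiently large $\delta$,

$$
\frac{\delta}{\Omega(I,\rho_-)}-\frac{\delta}{\Omega(I,\rho_+)}>1\qquad(-1\le I\le1).
$$

This is the only condition imposed on $\delta$. It implies that for every $I$ there are an integer $m\ge1$ and a value $\rho\in(\rho_-,\rho_+)$ such that

$$
m\,\Omega(I,\rho)=\delta . \tag{14}
$$

Thus every dressed orbit meets a resonance with the third field during each beat period $T_0=2\pi/\varepsilon$.

Put $w=e^{i\chi(\varepsilon t)}W$, and use the action and angle of Section 4 with $\rho=\rho(\varepsilon t)$. The Hamiltonian becomes

$$
\mathcal H=K(I,\rho)+a\operatorname{Re}\left[e^{i(\chi-\delta t)}W(\vartheta,I,\rho)\right]+\varepsilon R(\vartheta,I,\varepsilon t). \tag{15}
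$$

The smooth function $R(\vartheta,I,s)$ generates the dependence of the canonical coordinates on $s$. It is single-valued in $\vartheta$, because the area enclosed by a curve of constant $I$ does not depend on $s$. By (12), $\mathcal H$ has period $T_0$ in time.

Let $I_\pm$ be the actions of the poles $P_\pm$ at $t=0$. The poles are not critical points of $h$, and $G(-1)<G(1)$. Hence $-1<I_-<I_+<1$. Choose compact intervals $J_0$ and $J$ so that each of the intervals

$$
[I_-,I_+]\subset J_0\subset J\subset(-1,1)
$$

lies in the interior of the next.

Multiply the last two terms of (15) by a smooth cutoff in $I$, equal to one near $J$ and supported in $(-1,1)$. Extend $K$ smoothly to all real $I$, with $2/3\le K_{II}\le3/2$. For small $\kappa$, the resulting Hamiltonian, still denoted by $\mathcal H$, satisfies

$$
\tfrac12\le\mathcal H_{II}\le2,\qquad
|\mathcal H_\vartheta|+|\mathcal H_{\vartheta\vartheta}|+|\mathcal H_{\vartheta I}|\le Ca. \tag{16}
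$$

Its orbits solve the original equations as long as $I\in J$.

### 5.2. Orbits of least action

We now regard $\vartheta$ as a real variable. Let $L(\vartheta,v,t)$ be the Lagrangian of $\mathcal H$. For a time interval $[t,t']$, let $A(x,y)$ be the minimum of $\int L\,dt$ over the curves from $x$ to $y$. By Tonelli's theorem, the minimum is attained, and the minimizing curves are projections of Hamiltonian orbits [20,21].

We say that a function $u$ has *slope* $q$ if $u(x)-qx$ is bounded and $2\pi$-periodic. It is *semiconcave with constant* $k$ if $u(x)-kx^2/2$ is concave. For lower semicontinuous $u$ and continuous $v$, each having a slope, define

$$
\mathcal Tu(y)=\min_x\,[u(x)+A(x,y)],\qquad
\mathcal T^*v(x)=\max_y\,[v(y)-A(x,y)]. \tag{17}
$$

Both operations preserve the slope, and $\mathcal T^*\mathcal Tu\le u$. We need the standard properties of these operators [21] with explicit dependence on $a$.

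**Lemma 1.** *There is a constant $\Lambda$ with the following property. Let $t'-t\ge a^{-1/2}$, let $u$ have slope $q$, and let an orbit from $x$ to $y$ realize $\mathcal Tu(y)$. Then, for all real $l$,*

$$
\mathcal Tu(y+l)\le\mathcal Tu(y)+I(t')\,l+\tfrac12\Lambda\sqrt a\,l^2, \tag{18}
$$

$$
u(x+l)\ge u(x)+I(t)\,l-\tfrac12\Lambda\sqrt a\,l^2, \tag{19}
$$

*and along the whole orbit*

$$
|I-q|\le C\sqrt a. \tag{20}
$$

*If $v$ has slope $q$, an orbit realizing $\mathcal T^*v(x)$ satisfies (20), and it satisfies (19) with $\mathcal T^*v$ in place of $u$.*

*Proof.* From (16) we have $L_{vv}\le2$ and $|L_{\vartheta v}|+|L_{\vartheta\vartheta}|\le Ca$ everywhere.

Move the final point of the curve by $l$, using a displacement that grows linearly during the last time $a^{-1/2}$. The first derivative of the action at $l=0$ is $I(t')$. The second derivative is at most

$$
a^{-1/2}\left(2a+2Ca^{3/2}+Ca\right)\le\Lambda\sqrt a
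$$

for all $l$. This proves (18). Moving the initial point in the same way proves (19), both for $u$ and for $\mathcal T^*v$.

Setting $l=\pm2\pi$ in (18) gives $|I(t')-q|\le\pi\Lambda\sqrt a$. Every initial part of the orbit is also minimizing, so the same bound holds at all times after $t+a^{-1/2}$. At earlier times, (20) follows from $|\dot I|\le Ca$. For $\mathcal T^*$, the two ends exchange their roles. ∎

In particular, $\mathcal Tu$ and $-\mathcal T^*v$ are semiconcave with constant $\Lambda\sqrt a$.

### 5.3. Resonance gap

The difference $u(x)-\mathcal T^*\mathcal Tu(x)$ is the least extra action paid by an orbit that is forced to start at $x$. Near a resonance, this cost cannot be small for all $x$.

**Lemma 2.** *There are $\kappa,\gamma>0$ and $\Theta\ge1$ such that, under conditions (12), each $q\in J_0$ admits a time $t_*$ with the following property. Let $u$ have slope $q$ and be semiconcave with constant $\Lambda\sqrt a$. Then the operators on $[t_*,t_*+\Theta a^{-1/2}]$ satisfy*

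$$
\max_x\,[u(x)-\mathcal T^*\mathcal Tu(x)]\ge\gamma\sqrt a. \tag{21}
$$

By periodicity, $t_*$ may be shifted by any multiple of $T_0$.

*Proof.* Suppose the statement fails for $\kappa=\gamma=1/k$ and $\Theta=k$, for every large integer $k$. Let $a_k,\varepsilon_k,q_k$ be values for which no time $t_*$ works. Then $a_k\to0$ and $\varepsilon_k/a_k\to0$. We may assume that $q_k\to q$.

*Choice of the resonance.* By (14), there are $m$ and $\rho_*\in(\rho_-,\rho_+)$ with $m\Omega(q,\rho_*)=\delta$. Put

$$
\mu=K_{II}(q,\rho_*),\qquad \nu=|W_m(q,\rho_*)|.
$$

Both numbers are positive, by (9) and (10). Consider the pendulum

$$
\mathcal E=\tfrac12\mu p^2+\nu\cos(m\xi+\phi). \tag{22}
$$

Its separatrix is

$$
|p|=2\sqrt{\nu/\mu}\;\left|\sin\tfrac12(m\xi+\phi)\right|.
$$

The upper branch has mean value $p_0=(4/\pi)\sqrt{\nu/\mu}$, whatever the phase $\phi$.

Set

$$
I_k=q_k-\sqrt{a_k}\,\frac{p_0}{2m}.
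$$

Since $\partial\Omega/\partial\rho>0$, there are $\rho_k\to\rho_*$ with $m\Omega(I_k,\rho_k)=\delta$. Choose $t_k$ so that $\rho(\varepsilon_kt_k)=\rho_k$, and let $u_k$ violate (21) for $t_*=t_k$.

*Limit of the functions.* Add a constant to $u_k$ so that $u_k(0)=0$, and define

$$
U_k=\frac{u_k-I_kx}{\sqrt{a_k}},\qquad
V_k=\frac{\mathcal T^*\mathcal Tu_k-I_kx}{\sqrt{a_k}} .
$$

Both functions have slope $p_0/2m$, and $0\le U_k-V_k\le1/k$. The functions $U_k$ and $-V_k$ are semiconcave with constant $\Lambda$. Since their slopes are fixed, they are uniformly Lipschitz.

Along a subsequence, $U_k$ and $V_k$ converge uniformly to the same function $U$. Both $U$ and $-U$ are semiconcave, so $U'$ exists and is continuous. It is periodic, with

$$
\frac1{2\pi}\int_0^{2\pi}U'(x)\,dx=\frac{p_0}{2m}. \tag{23}
$$

*Limit of the orbits.* For each $x$, choose an orbit realizing the maximum in $\mathcal T^*\mathcal Tu_k(x)$. Two such orbits with different initial points cannot have the same angle at an interior time. Otherwise, the beginning of one followed by the end of the other would also be optimal, and hence smooth. The two orbits would then coincide. Thus the orbits preserve their order.

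Introduce the variables

$$
\sigma=\sqrt{a_k}\,(t-t_k),\qquad
\xi=\vartheta-\frac\delta m(t-t_k),\qquad
p=\frac{I-I_k}{\sqrt{a_k}}.
$$

By (20), $p$ is bounded. By (19), its initial value tends to $U'(x)$. For bounded $\sigma$, the Hamiltonian (15) gives

$$
\frac{d\xi}{d\sigma}=K_{II}(I_k,\rho_k)\,p+O\!\left(\sqrt{a_k}+\frac{\varepsilon_k}{a_k}\right),
$$

$$
\frac{dp}{d\sigma}=-\frac{\partial}{\partial\xi}\operatorname{Re}\left[e^{i\chi(\varepsilon_kt_k)-i\delta t}\,
W\!\left(\xi+\frac\delta m(t-t_k),q,\rho_*\right)\right]+o(1).
$$

The explicit term in the second equation is periodic in $\sigma$, with period $2\pi m\sqrt{a_k}/\delta\to0$. Only the harmonic $W_m$ contributes to its mean, which equals $m\nu\sin(m\xi+\phi_k)$ for a constant $\phi_k$. We may assume that $\phi_k\to\phi$ modulo $2\pi$.

By the averaging theorem [23], the orbits converge to orbits of the pendulum (22), uniformly on bounded intervals of $\sigma$. Hence the pendulum orbits $\xi_x(\sigma)$ starting at $(x,U'(x))$ satisfy

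$$
\xi_x(\sigma)\le\xi_{x'}(\sigma)\quad(x<x',\ \sigma\ge0),\qquad
\xi_{x+2\pi}=\xi_x+2\pi. \tag{24}
$$

*Contradiction.* There are three possibilities.

(i) Some orbit has $\mathcal E<\nu$. By continuity of $U'$, the orbits with nearby $x$ oscillate in the same well, symmetrically about its bottom. Take two of them. Comparing their maxima and their minima in (24) shows that their amplitudes are equal. They therefore have the same period and the same time average. Then (24) forces them to coincide, although their initial points differ.

(ii) Some orbit has $\mathcal E>\nu$, and so runs to infinity. By (24), all orbits run to infinity in the same direction. The graph of $U'$ then lies entirely above the upper separatrix or entirely below the lower one. Its mean has modulus at least $p_0$, contrary to (23).

(iii) All orbits have $\mathcal E=\nu$. In each of the $m$ cells of the separatrix, the continuous graph of $U'$ follows either the upper or the lower branch. Its mean is then an integer multiple of $p_0/m$, again contrary to (23). ∎

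### 5.4. Initial and final states

The variational method connects curves, whereas the two modes are single points. We therefore construct closed curves made of orbits through the poles.

Since $f(-t)=f^*(t)$, Eqs. (4) are invariant under $(w,z,t)\to(w^*,z,-t)$. In the variables of (15), this symmetry is $(\vartheta,I,t)\to(-\vartheta,I,-t)$.

Take the solution that is at $P_-$ at time $-r$, and let $(\hat\vartheta(r),\hat I(r))$ be its position at time zero. For $a=\varepsilon=0$, we have

$$
\hat\vartheta(r)=\vartheta_-+\Omega(I_-,\rho_+)\,r,\qquad\hat I(r)=I_-,
$$

where $\vartheta_-\in\{0,\pi\}$ is the angle of the pole. For small $\kappa$, the functions $\hat\vartheta$ and $\hat I$ are $C^1$-close to these on the interval $|r|\le2\pi/\Omega(I_-,\rho_+)$. Hence $\hat\vartheta$ is strictly increasing there, and it reaches $\vartheta_-+\pi$ at some $r_1\le C$.

By the symmetry, $\hat\vartheta-\vartheta_-$ is odd and $\hat I$ is even. The arc $|r|\le r_1$ therefore closes exactly. It is the graph $I=p_-(\vartheta)$ of a periodic Lipschitz function close to $I_-$.

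The same construction for $P_+$ gives a function $p_+$ close to $I_+$. By periodicity, at every multiple of $T_0$, each point of the graph of $p_+$ belongs to a solution that passes through $P_+$ within a time $C$.

Let $u_\pm$ be primitives of $p_\pm$. For small $\kappa$, their slopes $q_\pm$ lie in $J_0$, and $q_-<q_+$.

### 5.5. Complete transfer

Let $\mathcal R(t)$ be the set of positions, at time $t$, of the solutions of (4) that pass through $P_-$ at some time in $[-r_1,r_1]$. We call $u$ a *front at time* $t$ if it is semiconcave, has slope in $J_0$, and satisfies $(x,u'(x))\in\mathcal R(t)$ wherever $u'(x)$ exists. Thus $u_-$ is a front at time zero.

*Propagation.* If $u$ is a front at time $t$ and $t'-t\ge a^{-1/2}$, then $\mathcal Tu$ is a front at time $t'$.

Indeed, take a minimizing orbit ending at a point $y$ where $\mathcal Tu$ is differentiable. By (18), its final action is $(\mathcal Tu)'(y)$. By (19) and semiconcavity, $u$ is differentiable at the initial point $x$, and the initial action is $u'(x)$. By (20), the orbit stays in $J$ for small $\kappa$, so it solves the original equations. Hence it starts in $\mathcal R(t)$ and ends in $\mathcal R(t')$.

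*Increase of the slope.* Take a front of slope $q<q_+$. Propagate it for a time at least $a^{-1/2}$, up to the next time $t_*$ given by Lemma 2, and call the result $u$. By (18), it is semiconcave with constant $\Lambda\sqrt a$.

From here on, $A$ and $\mathcal T$ refer to the interval $[t_*,t_*+\Theta a^{-1/2}]$. By (21), there is a point $x_*$ such that

$$
u(x_*)+A(x_*,y)\ge\mathcal Tu(y)+\gamma\sqrt a\qquad\text{for all }y. \tag{25}
$$

For $0\le d\le\sqrt a$, with $q+d\le q_+$, define

$$
\tilde u(x)=u(x)+2\pi d\left\lceil\frac{x-x_*}{2\pi}\right\rceil .
$$

This function is lower semicontinuous and has slope $q+d$.

Suppose that an orbit realizing $\mathcal T\tilde u(y)$ starts at a jump. After a translation by a multiple of $2\pi$, it starts at $x_*$. Let $x$ be the initial point of an orbit realizing $\mathcal Tu(y)$. By (16) and (20), the velocities of these two orbits differ by at most $C\sqrt a$. They have the same final point, so $|x-x_*|\le C\Theta$. Minimality now gives

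$$
u(x_*)+A(x_*,y)\le\tilde u(x)+A(x,y)\le\mathcal Tu(y)+C'\Theta d .
$$

This contradicts (25) whenever $d\le\gamma'\sqrt a$, where $\gamma'=\min\{1,\gamma/(2C'\Theta)\}$.

For such $d$, every minimizing orbit starts at a point near which $\tilde u$ differs from $u$ by a constant. The propagation argument therefore applies to $\tilde u$ and shows that $\mathcal T\tilde u$ is a front of slope $q+d$.

*Arrival at the excited mode.* Each such step takes a time at most $T_0+(1+\Theta)a^{-1/2}\le CT_0$. Starting from $u_-$, we reach exactly the slope $q_+$ in at most $Ca^{-1/2}$ steps. We then propagate the front to a multiple $t_1$ of $T_0$. This gives a front $u$ of slope $q_+$ at a time

$$
a^{-1/2}\le t_1\le\frac{C}{\varepsilon\sqrt a}.
$$

The function $u-u_+$ is continuous and periodic, so it has a minimum at some $x$. Since $u$ is semiconcave and $u_+$ is $C^1$, the derivative $u'(x)$ exists and equals $p_+(x)$.

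The solution through $(x,p_+(x))$ at time $t_1$ thus passes through $P_-$ at a time $t_0\in[-r_1,r_1]$. It also passes through $P_+$ at a time $t_1+O(1)$, which is later than $t_0$ for small $\kappa$. This proves Theorem 2. ∎

The commensurability in (12) is not needed for unlocking as such. By continuous dependence on the parameters, for any $\eta>0$ the value $n_2>1-\eta$ is reached on an open set of amplitudes, phases, and frequencies around each of the fields just constructed.

## 6. Condensate wave function

Equations (1) are intended for interactions and fields that are small compared with the transition frequency [2]. In this regime, standard averaging extends the transfer to the full equation. With unit atomic mass and $N\Phi_0=\lambda g$, it reads

$$
i\partial_t\varphi=\left[H_0+\lambda g|\varphi|^2+\lambda V(\mathbf r,t)\right]\varphi,\qquad
H_0=-\tfrac12\nabla^2+U_{\rm tr}(\mathbf r), \tag{26}
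$$

in at most three dimensions. We make the following assumptions.

- The operator $H_0$ has discrete spectrum. Its domain is $X=\{\varphi\in H^2:U_{\rm tr}\varphi\in L^2\}$, or $X=H^2\cap H_0^1$ for a box.
- Its ground level $E_1$ and the chosen level $E_2$ are nondegenerate, with real normalized eigenfunctions $\varphi_1,\varphi_2$. The number $2E_2-E_1$ is not an eigenvalue.
- The amplitudes (2), evaluated with these eigenfunctions and with $g$ in place of $N\Phi_0$, give $\alpha\ne0$.
- A real profile $V_0(\mathbf r)$ is bounded together with its first two derivatives, and $\int\varphi_1V_0\varphi_2\,d\mathbf r=1$.

The two lowest levels of a one-dimensional box, with $g\ne0$ and a linear profile, are an example.

Take any three fields $\beta(t)$ given by Theorem 2. Shift the time origin so that the solution of (1) goes from $(c_1,c_2)=(1,0)$ at $t=0$ to $|c_2|=1$ at $t=T$. Put $E_j^\lambda=E_j+\lambda g\int\varphi_j^4\,d\mathbf r$ and

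$$
V(\mathbf r,t)=V_0(\mathbf r)\operatorname{Re}\left[\beta(\lambda t)\,e^{i(E_2^\lambda-E_1^\lambda)t}\right].
$$

This is a sum of three monochromatic fields. We claim that, if $\varphi(0)=\varphi_1+O(\lambda)$ in $X$, then

$$
\min_\phi\left\|\varphi(T/\lambda)-e^{i\phi}\varphi_2\right\|_X=O(\lambda)\qquad(\lambda\to0). \tag{27}
$$

To see this, substitute $\sum_jc_j(\lambda t)e^{-iE_j^\lambda t}\varphi_j$ into (26). The left side minus the right side equals

$$
\lambda\sum_E e^{-iEt}r_E(\lambda t),\qquad E\in\{E_1,\ E_2,\ 2E_1-E_2,\ 2E_2-E_1\},
$$

where the $r_E$ are smooth functions with values in $X$.

Equations (1) state exactly that $r_{E_j}$ is orthogonal to $\varphi_j$. The other two values of $E$ lie outside the spectrum. Hence the correction

$$
\lambda\sum_Ee^{-iEt}(H_0-E)^{-1}r_E(\lambda t)
$$

is well defined, with the inverse taken on the orthogonal complement of the kernel. Adding it reduces the residual to $O(\lambda^2)$ in $X$.

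The space $X$ is an algebra, and $e^{-iH_0t}$ preserves its graph norm. The perturbation in (26) has Lipschitz constant $O(\lambda)$ on bounded subsets of $X$. Duhamel's formula and Gronwall's inequality then show that the solution exists on $[0,T/\lambda]$ and stays within $O(\lambda)$ of the approximation. This proves (27).

By the implicit function theorem, the nonlinear coherent modes that continue $\varphi_1$ and $\varphi_2$ differ from them by $O(\lambda)$. Thus (27) describes the transfer between the nonlinear modes themselves. The ratio of the field amplitudes to the interaction amplitude does not depend on $\lambda$, and it can be fixed beforehand at an arbitrarily small value.

## 7. Conclusion

The critical amplitude for the complete generation of a coherent mode depends on the number of monochromatic fields as follows:

$$
b_1=\frac{|\alpha_{12}+\alpha_{21}|}{4},\qquad b_2>0,\qquad b_M=0\quad(M\ge3).
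$$

The first value is the known locking threshold, and the other two statements are proved here. With three sufficiently weak fields of the form (11), all atoms can be transferred. If any one of the three is omitted, the excited population stays small forever. Hence no amplitude bound that is independent of the frequencies can guarantee mode locking once three fields are present.

The result concerns the existence of the transfer, and it is not a fast method of mode preparation. Weak fields require resonances of high order, and we have not estimated the constants $\kappa$ and $C$. The exact transfer also requires specially chosen initial phases. The statements for all times refer to the two-mode equations, while the extension to the full condensate equation is established for weak interactions and over the duration of the transfer.
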